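\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{The Sparse Single-Index Model: An Exact Detection Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many observations it takes to detect that a response depends on $p$ independent normal covariates through a $k$-sparse linear index.
When $k=p^{1-\beta}$ and the link is fixed, the threshold is at $k\log p$ times $\min\{\beta/I,\,2\rho(\beta)/F\}$.
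Here $I$ is the mutual information between index and response, $F$ is the variance of the inverse regression, and $\rho$ is the detection boundary for a sparse normal mixture.
The link is arbitrary, and one test, which uses neither the link nor $k$, attains the boundary.
For linear regression with unknown noise level, this settles the regime $n\asymp k\log p$, which lies between the two regimes resolved by \cite{itv}.
The same argument shows that support recovery has an all-or-nothing transition at $(\beta/I)\,k\log p$.

\medskip
\noindent{\em Keywords:} Single-index model, sparse regression, detection boundary, higher criticism, scan statistic, truncated second moment method, all-or-nothing phenomenon.
\end{abstract}

\section{Introduction}\label{sec:intro}

In linear, logistic and Poisson regression, in one-bit compressed sensing and in phase retrieval, the response depends on the covariates through a single linear combination. This paper is about deciding whether such a dependence is present. The data are $n$ independent pairs $(x_i,y_i)\in\R^p\times\R$ with
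\begin{equation}\label{model}
x_i\sim\cN(0,\Id),\qquad y_i\mid x_i\sim K(\ip{x_i}{\theta},\cdot\,).
\end{equation}
Here $K$ is a Markov kernel, called the link, and $\theta$ belongs to the set $\Theta_k$ of unit vectors with at most $k$ nonzero coordinates. We test
\begin{equation}\label{problem}
H_0:\ y_i\text{ is independent of }x_i\sim\cN(0,\Id)
\quad\text{versus}\quad
H_1:\ \eqref{model}\text{ holds for some }\theta\in\Theta_k.
\end{equation}
Under $H_0$ the law of $y_i$ is arbitrary. The link is fixed, while $n$ and $k$ tend to infinity with $p$.

In a genetic association study, \eqref{problem} asks whether any of a large number of markers affects an outcome, which may be a measurement, a diagnosis or a count. In signal processing, it asks whether quantized or phaseless measurements contain any signal. Both applications have $p$ much larger than $n$.

The benchmark for such problems is the sparse normal mixture of \cite{ingster} and \cite{dj}. If $p^{1-\beta}$ out of $p$ standard normal variables are shifted by $\sqrt{2r\log p}$, with $\beta>1/2$, detection is possible when $r>\rho(\beta)$ and impossible when $r<\rho(\beta)$, where
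\begin{equation}\label{rho}
\rho(\beta)=\begin{cases}\beta-1/2,&1/2<\beta\le3/4,\\ (1-\sqrt{1-\beta})^2,&3/4<\beta<1.\end{cases}
\end{equation}
We put $\rho(\beta)=0$ for $\beta\le1/2$.
\cite{itv} proved that this boundary remains exact for linear regression with unknown noise level as long as $k\log p=o(n)$; see also \cite{acp}. They also proved that, for $\beta>1/2$, a signal of fixed strength is undetectable when $n=o(k\log p)$. \cite{verzelen} and \cite{cv} give further minimax rates.
A signal of fixed strength therefore becomes detectable at $n\asymp k\log p$, and these papers do not give the constant.
The sharpest result we know at this scale is due to \cite{rxz}. It concerns the linear link with binary coefficients, $k\le p^{1/2-\delta}$ and a sufficiently large signal-to-noise ratio.
For other links, rates were obtained by \cite{lzl} and \cite{mcl}, while \cite{mpl} treat binary regression with sparse designs.

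We find the constant for every link and every polynomial sparsity. Let $U\sim\cN(0,1)$ and $Y\mid U\sim K(U,\cdot)$, and define
\[
I=\text{the mutual information between $U$ and $Y$},\qquad F=\Var\big(\E[U\mid Y]\big).
\]
We assume that $I>0$, and we allow $I=\infty$. With $k=\lfloor p^{1-\beta}\rfloor$ and $n\sim c\,k\log p$, our main result (Corollary~\ref{cor:main}) says that detection is impossible when $c<c^*$ and possible when $c>c^*$, where
\begin{equation}\label{cstar}
c^*=\min\Big\{\frac{\beta}{I},\ \frac{2\rho(\beta)}{F}\Big\}.
\end{equation}
The second term is read as $\infty$ when $F=0$.

Our approach comes from the study of sparse Poisson mixtures by \cite{aw}. They show that \eqref{rho} carries over to non-normal data when the relevant tail events are moderate deviations. When these events are large deviations, they find another boundary, which is attained by a union bound. They prove both lower bounds with a truncated second moment.
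We regard the $p$ columns of the design as a sparse mixture, given the responses, and find the two regimes inside the same model. A small fraction of the active columns is in the moderate deviation regime, and yields $2\rho(\beta)/F$. A positive fraction is in the large deviation regime, and yields $\beta/I$.

The truncated second moment method goes back to Ingster; see \cite{bi}. Conditioning on the planted part of the data is used in a related way by \cite{rxz} and \cite{mnssz}, and the Hermite coefficients below are those of \cite{dplb}. A boundary of the same shape as \eqref{cstar} was found by \cite{cghwz} for noiseless group testing. What allows us to treat an arbitrary link is that we truncate a single weighted sum of partial likelihood ratios, and control that sum through fractional moments.

Section~\ref{sec:bound} states the lower bounds and Section~\ref{sec:tests} the tests that match them. Section~\ref{sec:ex} works out the boundary in some standard models. The proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:rec} turns to support recovery, and Section~\ref{sec:disc} lists some open questions.

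\section{Information Bounds}\label{sec:bound}

Throughout the paper,
\begin{equation}\label{k}
k=\lfloor p^{1-\beta}\rfloor,\qquad\text{with $\beta\in(0,1)$ fixed,}
\end{equation}
and limits are as $p\to\infty$. Our main scale for the sample size is
\begin{equation}\label{n}
n\sim c\,k\log p,\qquad\text{with $c>0$ fixed.}
\end{equation}
The risk of a test is its largest probability of a type I error plus its largest probability of a type II error. The test is called asymptotically powerful if the risk converges to $0$, and asymptotically powerless if its limit inferior is at least $1$. The bounds in this section remain valid when $K$ is known and $y_i$ is known to have the law of $Y$ under the null.

\subsection{Dense Regime}

When $\beta\le1/2$ and $F>0$, the transition takes place below the scale \eqref{n}.

\begin{prp}\label{prp:dense}
Suppose that $\beta\le1/2$ and $I<\infty$. If $n=o(\sqrt p)$, every test for \eqref{problem} is asymptotically powerless.
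\end{prp}

\subsection{Sparse Regime}

\begin{prp}\label{prp:sparse}
Suppose that $\beta>1/2$ and that \eqref{n} holds. Every test for \eqref{problem} is asymptotically powerless if
\[
cI<\beta\qquad\text{and}\qquad cF<2\rho(\beta).
\]
\end{prp}

The first condition says that the information in the sample, $nI$, is less than $\log\binom pk$. The second says that the columns, taken one at a time, form a mixture below the boundary \eqref{rho}.

\subsection{Links with no first-order signal}

If $F=0$, as in phase retrieval, the two regimes merge.

\begin{prp}\label{prp:zero}
Suppose that $F=0$ and that \eqref{n} holds. For any $\beta\in(0,1)$, every test for \eqref{problem} is asymptotically powerless if $cI<\beta$.
\end{prp}

\section{Tests}\label{sec:tests}

We analyze three tests and then combine them. The first two reduce the data to one number per column. For a function $w$ with $\E w(Y)^2<\infty$, let
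\begin{equation}\label{Z}
Z=\frac{\sum_iw(y_i)\,x_i}{\sqrt{\sum_iw(y_i)^2}}\in\R^p,
\qquad
F_w=\frac{(\E[w(Y)U])^2}{\E w(Y)^2},
\end{equation}
with $0/0=0$. We have $F_w\le F$, with equality when $w(Y)=\E[U\mid Y]$.

\subsection{The chi-squared test}

This test rejects when $\|Z\|^2\ge p+\omega\sqrt p$, for a given sequence $\omega\to\infty$.

\begin{prp}\label{prp:chi}
The chi-squared test has level at most $2/\omega^2$. It is asymptotically powerful if $F_w>0$ and $n/(\omega\sqrt p)\to\infty$.
\end{prp}

Together with Proposition~\ref{prp:dense}, this places the transition at $n\asymp\sqrt p$ when $\beta\le1/2$, $F>0$ and $I<\infty$.

\subsection{The higher criticism test}

We use a discretized higher criticism, as in \cite{aw}. With $q(z)=\P(|U|>z)$, the test rejects when
\begin{equation}\label{hc}
\max_{z\in\{1,2,\dots,\lfloor2\sqrt{\log p}\rfloor\}}\ \frac{\#\{j:|Z_j|>z\}-p\,q(z)}{\sqrt{p\,q(z)}}\ >\ \log p.
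\end{equation}

\begin{prp}\label{prp:hc}
The higher criticism test has level at most $2(\log p)^{-3/2}$. Under \eqref{n} with $\beta>1/2$, it is asymptotically powerful if $cF_w>2\rho(\beta)$.
\end{prp}

\subsection{The scan test}

Let $\gamma$ be the standard normal distribution. We call a bounded measurable function $g(u,y)$ admissible if $\int e^{g(u,y)}\gamma(du)\le1$ for every $y$, and if there is a finite set outside which $g(\cdot,y)$ is continuous for every $y$. Put $I_g=\E g(U,Y)$.
For each $m\le p$, fix a $(1/\log p)$-net $\mathcal M_m\subset\Theta_m$ of $\Theta_m$ with $|\mathcal M_m|\le\binom pm(3\log p)^m$. The scan test rejects when
\begin{equation}\label{scan}
\max_{1\le m\le p}\ \max_{\theta'\in\mathcal M_m}\Big[\sum_{i=1}^ng(\ip{x_i}{\theta'},y_i)-\log|\mathcal M_m|\Big]\ \ge\ 2\log p.
\end{equation}

\begin{prp}\label{prp:scan}
For admissible $g$, the scan test has level at most $1/p$. Under \eqref{n}, it is asymptotically powerful if $cI_g>\beta$.
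\end{prp}

\subsection{Multiple testing: one test for all links}

Let $\mathcal P_m$ be the partition of $\R$ into the dyadic intervals of length $2^{-m}$ in $[-m,m)$ and the two remaining half-lines.
Let $\mathcal W$ consist of the rational-valued functions that are constant on the cells of some $\mathcal P_m$. Let $\mathcal G$ consist of the admissible rational-valued functions that are constant on the cells of some $\mathcal P_m\times\mathcal P_m$. Both families are countable, and we fix an enumeration of each.

The combined test runs the chi-squared test (with $\omega=\sqrt{\log p}$) and the higher criticism test on the first $\lfloor\log\log p\rfloor$ members of $\mathcal W$. It also runs the scan test on the first $\lfloor\log\log p\rfloor$ members of $\mathcal G$. It rejects if any of these tests does. Neither $K$ nor $k$ enters its definition.

\begin{cor}\label{cor:main}
Consider \eqref{problem} with any link, under \eqref{k} and \eqref{n}, and let $c^*$ be as in \eqref{cstar}.
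If $c<c^*$, every test is asymptotically powerless. If $c>c^*$, the combined test is asymptotically powerful.
\end{cor}

\section{Examples}\label{sec:ex}

\subsection{Linear regression}

The problem studied by \cite{itv} is composite in both the noise level and the signal strength. We state our result in that form.

\begin{cor}\label{cor:lin}
Let $y_i=\ip{x_i}{b}+\sigma\varepsilon_i$, where the $\varepsilon_i$ are independent standard normal and $\sigma>0$ is unknown. Fix $R\in(0,1)$, and test $b=0$ against the alternative that $b$ has at most $k$ nonzero coordinates and $\|b\|^2/(\|b\|^2+\sigma^2)\ge R^2$. Assume \eqref{k} and \eqref{n} with $\beta>1/2$, and let
\[
R_*^2=\min\Big\{\frac{2\rho(\beta)}c,\ 1-e^{-2\beta/c}\Big\}.
\]
If $R<R_*$, every test is asymptotically powerless. If $R>R_*$, there is an asymptotically powerful test.
\end{cor}

For large $c$ the first term is the smaller one, in agreement with \cite{itv}. For small $c$ the second term is smaller, in agreement with \cite{rxz}. The corollary shows that there is no other phase between the two.

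\subsection{Nonlinear links}

For one-bit measurements, $Y=\sgn(U)$, we have $I=\log2$ and $F=2/\pi$. Hence $c^*=\min\{\beta/\log2,\ \pi\rho(\beta)\}$, and the two terms cross at $\beta\approx0.863$.
For noisy phase retrieval, $Y=|U|+\sigma\varepsilon$, we have $F=0$, so that $c^*=\beta/I$ for all $\beta$.

Logistic and Poisson regression with a nonzero slope have $F>0$ and $I<\infty$. For any such link, both terms in \eqref{cstar} matter. Indeed, the normal law maximizes entropy for a given variance, so $I\ge-\frac12\log(1-F)>F/2$. Also, $\rho(\beta)/\beta$ increases from $0$ to $1$ on $(1/2,1)$. There is therefore a unique $\beta_K\in(1/2,1)$ with $\rho(\beta_K)/\beta_K=F/(2I)$. The higher criticism attains the boundary for $\beta\in(1/2,\beta_K)$, and the scan test does so for $\beta>\beta_K$.

\section{Proofs}\label{sec:proofs}

Let $\nu$ be the law of $Y$. We write $\P_\theta,\E_\theta$ for the model \eqref{model}, and $\P_0,\E_0$ for the null under which $y_i\sim\nu$. An event holds with high probability (w.h.p.) if its probability tends to $1$, uniformly in $\theta$. The variable $U'$ is standard normal and independent of $(U,Y)$.

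\subsection{Preliminaries}

The first lemma shows that the two countable families are large enough.

\begin{lem}\label{lem:approx}
We have $\sup_{w\in\mathcal W}F_w=F$ and $\sup_{g\in\mathcal G}I_g\ge I$.
\end{lem}

\begin{proof}
The first claim holds because $\mathcal W$ is dense in $L^2(\nu)$.
For the second, let $I_m$ be the mutual information between the cells of $\mathcal P_m$ that contain $U$ and $Y$. The partitions are nested and generate the Borel sets, so $I_m\uparrow I$ \citep{gray}.
On a cell $A\times B$, let $f=\P(U\in A,Y\in B)/(\gamma(A)\nu(B))$, or $f=1$ if $\nu(B)=0$. For $\eta\in(0,1)$, the function $g=\log((1-\eta)f+\eta)$ is admissible. By concavity of the logarithm, $I_g\ge(1-\eta)I_m$. Rounding its finitely many values down to nearby rationals gives a member of $\mathcal G$.
\end{proof}

For the rest of this subsection, $I<\infty$. Then $(U,Y)$ has a density $\ell$ with respect to $\gamma\otimes\nu$, and $I=\E\log\ell(U,Y)$. For $\alpha\in[0,1]$ and $s\in(0,1]$, define
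\[
\ell_\alpha(v,y)=\int\ell\big(\sqrt\alpha\,v+\sqrt{1-\alpha}\,u,\,y\big)\,\gamma(du),
\qquad
G_s(\alpha)=\int\ell_\alpha^{1+s}\,d(\gamma\otimes\nu).
\]
Thus $\ell_\alpha$ is the density of $(\sqrt\alpha\,U+\sqrt{1-\alpha}\,U',Y)$.
Let $h_d$ be the orthonormal Hermite polynomials, and put $m_d(Y)=\E[h_d(U)\mid Y]$ and $\lambda_d=\E m_d(Y)^2$. Then $\lambda_0=1$ and $\lambda_1=F$, and $\lambda_d\le1$ for all $d$ by Jensen's inequality.

\begin{lem}\label{lem:ell}
\begin{enumerate}
\item[(a)] For $\alpha<1$, $\ell_\alpha(v,y)=\sum_{d\ge0}\alpha^{d/2}m_d(y)h_d(v)$ in $L^2(\gamma\otimes\nu)$. In particular, $G_1(\alpha)\le1/(1-\alpha)$.
\item[(b)] For fixed $s\in(0,1]$, $G_s(\alpha)=1+\frac12s(1+s)F\alpha+o(\alpha)$ as $\alpha\to0$.
\item[(c)] For $\delta\in(0,1)$, $\alpha\le1-\delta$ and $s\in(0,1]$, $\log G_s(\alpha)\le s\alpha I+2s^2/\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Mehler's formula, the density of $\cN(\sqrt\alpha\,v,1-\alpha)$ with respect to $\gamma$ is $M(u,v)=\sum_d\alpha^{d/2}h_d(u)h_d(v)$, and the series converges in $L^2(\gamma\otimes\gamma)$. We have $\ell_\alpha(v,Y)=\E[M(U,v)\mid Y]$, and conditional expectation is a contraction in $L^2$.

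(b) Let $f_\alpha=(\ell_\alpha-1)/\sqrt\alpha$. By (a), $f_\alpha\to m_1(y)v$ in $L^2(\gamma\otimes\nu)$ as $\alpha\to0$. The function
\[
\psi(t)=\frac{(1+t)^{1+s}-1-(1+s)t}{t^2},\qquad\psi(0)=\frac{s(1+s)}2,
\]
is bounded and continuous on $[-1,\infty)$. Since $f_\alpha$ integrates to $0$,
\[
\frac{G_s(\alpha)-1}\alpha=\int f_\alpha^2\,\psi(\sqrt\alpha f_\alpha)\,d(\gamma\otimes\nu).
\]
Here $f_\alpha^2$ converges in $L^1$ to $m_1(y)^2v^2$, and the second factor converges boundedly in probability to $\psi(0)$. The limit is therefore $\psi(0)F$.

(c) We use the decay of entropy along the Ornstein--Uhlenbeck semigroup $(P_t)$: for any probability density $f$ with respect to $\gamma$,
\[
\int P_tf\log P_tf\,d\gamma\le e^{-2t}\int f\log f\,d\gamma;
\]
see \citet[Ch.~5]{bgl}. Let $W=\log\ell_\alpha(\sqrt\alpha\,U+\sqrt{1-\alpha}\,U',Y)$. Applying the inequality to $f=\ell(\cdot,y)$ with $e^{-2t}=\alpha$, and integrating over $y$, gives $\E W\le\alpha I$.
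Moreover $\E e^W=G_1(\alpha)\le1/\delta$ and $\E e^{-W}\le1$, so that $\E e^{|W|}\le2/\delta$. Since $e^{sW}\le1+sW+s^2e^{|W|}$, we get
$G_s(\alpha)=\E e^{sW}\le1+s\alpha I+2s^2/\delta$.
\end{proof}

We now set up the lower bounds. Let $\Theta^\circ$ be the set of vectors in $\{0,\pm k^{-1/2}\}^p$ with exactly $k$ nonzero coordinates. Define the likelihood ratios
\[
L_\theta=\prod_{i=1}^n\ell(\ip{x_i}\theta,y_i),\qquad L=\frac1{|\Theta^\circ|}\sum_{\theta\in\Theta^\circ}L_\theta.
\]
The risk of any test is at least $1-\frac12\E_0|L-1|$.

Fix $\theta\in\Theta^\circ$ with support $S$; by symmetry, the choice does not matter. Let $\mathcal F$ be the $\sigma$-field generated by the responses and the columns of the design indexed by $S$. Let $\mathcal A$ be the set of the $3^k$ vectors in $\{0,\pm k^{-1/2}\}^p$ that vanish outside $S$, and write $|a|$ for the number of nonzero coordinates of $a\in\mathcal A$. Define the partial likelihood ratios
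\[
\Lambda_a=\prod_{i=1}^n\ell_{|a|/k}\big(\ip{x_i}a/\|a\|,\,y_i\big),\qquad\Lambda_0=1.
\]
Under $\P_\theta$, the columns outside $S$ are standard normal and independent of $\mathcal F$. So if $\theta'\in\Theta^\circ$ agrees with $a$ on $S$, then $\E_\theta[L_{\theta'}\mid\mathcal F]=\Lambda_a$. Let $\pi_a$ be the fraction of such $\theta'$. A uniformly chosen $k$-set contains a given set of size $j$ with probability at most $(k/p)^j$. Hence
\begin{equation}\label{V}
\E_\theta[L\mid\mathcal F]=V:=\sum_{a\in\mathcal A}\pi_a\Lambda_a,\qquad\pi_a\le(k/p)^{|a|}.
\end{equation}
We write $V_{\le j}$ and $V_{>j}$ for the parts of this sum with $|a|\le j$ and $|a|>j$.

\begin{lem}\label{lem:trunc}
Suppose that, for some $j=j_p$, we have $\E_\theta V_{\le j}\le1+o(1)$ and $V_{>j}\to0$ in $\P_\theta$-probability. Then every test is asymptotically powerless.
\end{lem}

\begin{proof}
Choose $\eta_p\to0$ such that $\Gamma_\theta=\{V_{>j}\le\eta_p\}\in\mathcal F$ holds w.h.p.\ under $\P_\theta$. The truncated likelihood ratio $\tilde L=|\Theta^\circ|^{-1}\sum_\theta L_\theta\1_{\Gamma_\theta}$ satisfies $\E_0\tilde L=\P_\theta(\Gamma_\theta)\to1$ and
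\[
\E_0\tilde L^2\le\E_0[\tilde LL]=\E_\theta[\1_{\Gamma_\theta}L]=\E_\theta[\1_{\Gamma_\theta}V]\le\E_\theta V_{\le j}+\eta_p\le1+o(1).
\]
Thus $\E_0(\tilde L-1)^2\to0$. Also $\E_0|L-\tilde L|=1-\E_0\tilde L\to0$, so that $\E_0|L-1|\to0$.
\end{proof}

\begin{lem}\label{lem:mom}
For $a\in\mathcal A$ and $s\in(0,1]$, we have $\E_\theta\Lambda_a^s\le G_s(|a|/k)^n$. If $|a|<k$, then $\E_\theta\Lambda_a=\big(\sum_d\lambda_d\ip\theta a^d\big)^n$.
\end{lem}

\begin{proof}
We may assume that $a\ne0$. Let $\alpha=|a|/k$, and let $a^\circ\in\mathcal A$ equal $\theta$ on the support of $a$ and $0$ elsewhere. On the responses and the columns in that support, $\P_\theta$ has density $\Lambda_{a^\circ}$ with respect to $\P_0$. By H\"older's inequality,
\[
\E_\theta\Lambda_a^s=\E_0[\Lambda_{a^\circ}\Lambda_a^s]\le\big(\E_0\Lambda_{a^\circ}^{1+s}\big)^{1/(1+s)}\big(\E_0\Lambda_a^{1+s}\big)^{s/(1+s)}=G_s(\alpha)^n.
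\]
Under $\P_0$, the variables $\ip{x_i}a/\|a\|$ and $\ip{x_i}{a^\circ}/\|a^\circ\|$ are standard normal, with correlation $\ip\theta a/\alpha$, and are independent of $y_i$. The second claim now follows from Lemma~\ref{lem:ell}(a) and the orthogonality of the Hermite polynomials.
\end{proof}

The last lemma handles the large deviation regime. It needs no moment assumption beyond $I<\infty$.

\begin{lem}\label{lem:large}
Suppose that $n=(c+o(1))k\log p$ with $c\ge0$, and fix $\eta>0$. Then w.h.p.\ under $\P_\theta$,
\begin{equation}\label{unif}
L_\theta\ge p^{k(cI-\eta)}\qquad\text{and}\qquad\pi_a\Lambda_a\le p^{|a|(cI-\beta)+\eta k}\quad\text{for all }a\in\mathcal A.
\end{equation}
In particular, if $cI<\beta$, then for every $\delta\in(0,1)$ there is $\epsilon>0$ such that $V_{>\delta k}\le p^{-\epsilon k}$ w.h.p.
\end{lem}

\begin{proof}
By the law of large numbers, $\log L_\theta=(cI+o_P(1))k\log p$, which gives the first inequality. In view of \eqref{V} and $k/p\le p^{-\beta}$, it remains to show that w.h.p.\ $\Lambda_a\le p^{cI|a|+\eta k}$ for all $a$. Choose $\delta_0\in(0,1)$ with $cI\delta_0<\eta/2$.

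{\bf Case 1: $|a|\le(1-\delta_0)k$.} Fix $s\in(0,1]$ with $2cs/\delta_0<\eta/4$. By Markov's inequality, Lemma~\ref{lem:mom} and Lemma~\ref{lem:ell}(c),
\[
\P_\theta\big(\Lambda_a>p^{cI|a|+\eta k}\big)\le p^{k(2cs^2/\delta_0-s\eta+o(1))}\le p^{-s\eta k/2}
\]
eventually, uniformly in $a$. The union bound applies because $3^k=p^{o(k)}$.

{\bf Case 2: $|a|>(1-\delta_0)k$.} We have $\E_\theta[\Lambda_a/L_\theta]\le\E_0\Lambda_a=1$. So with probability at least $1-(3/4)^k$, $\Lambda_a\le4^kL_\theta$ for all $a$. W.h.p., $4^kL_\theta\le p^{k(cI+\eta/2)}$, and this is at most $p^{cI|a|+\eta k}$ by the choice of $\delta_0$.

For the last claim, take $\eta=\delta(\beta-cI)/3$ and sum \eqref{unif} over $|a|>\delta k$. This gives $V_{>\delta k}\le3^kp^{-2\eta k}\le p^{-\eta k}$ eventually.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:dense}}

We begin with a bound that is also used for Proposition~\ref{prp:zero}. Draw $\theta'$ uniformly from $\Theta^\circ$, let $S'$ be its support, and put $J=|S\cap S'|$ and $Q=k\ip\theta{\theta'}$. Given $J$, the variable $Q$ is a sum of $J$ independent signs. It therefore satisfies the standard bounds
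\begin{equation}\label{signs}
\E[e^{uQ}\mid J]\le e^{u^2J/2},\qquad\E[e^{uQ^2}\mid J]\le(1-2uJ)^{-1/2},
\end{equation}
the second one for $0\le2uJ<1$. For $|t|\le1/2$ we have $\sum_d\lambda_dt^d\le1+Ft+2t^2\le e^{Ft+2t^2}$. By Lemma~\ref{lem:mom}, for $\delta\le1/2$,
\begin{equation}\label{small}
\E_\theta V_{\le\delta k}\le\E\Big[\exp\Big(\frac{nFQ}k+\frac{2nQ^2}{k^2}\Big)\1\{J\le\delta k\}\Big].
\end{equation}

Now let $\beta\le1/2$ and $n=o(\sqrt p)$, so that $n=o(k)$. Lemma~\ref{lem:large} with $c=0$ gives $V_{>k/2}\to0$ in probability. By \eqref{small}, the Cauchy--Schwarz inequality, \eqref{signs} and $F\le1$,
\[
(\E_\theta V_{\le k/2})^2\le\E e^{2n^2J/k^2}\cdot(1-8n/k)^{-1/2}.
\]
For $z\ge0$,
\[
\E(1+z)^J=\sum_{A\subset S}z^{|A|}\P(A\subset S')\le(1+zk/p)^k\le e^{zk^2/p}.
\]
Taking $z=e^{2n^2/k^2}-1=O(n^2/k^2)$ gives $\E e^{2n^2J/k^2}\le e^{O(n^2/p)}\to1$. We conclude with Lemma~\ref{lem:trunc}.

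\subsection{Proof of Proposition~\ref{prp:sparse}}

We apply Lemma~\ref{lem:trunc} with $j=0$. Since $V_{\le0}=\pi_0\le1$, we need only show that $V_{>0}\to0$ in probability.

Let $r=cF/2$, so that $r<\rho(\beta)$. We first find $s\in(0,1]$ such that
\begin{equation}\label{kappa}
\kappa:=1-\beta-s\beta+s(1+s)r<0.
\end{equation}
If $\beta\le3/4$, take $s=1$, for which $\kappa=2(r-\rho(\beta))$.
If $\beta>3/4$, let $b=\sqrt{1-\beta}<1/2$ and take $s=b/(1-b)$. Then $s\beta=b+b^2$ and $s(1+s)\rho(\beta)=b$, so that $\kappa=s(1+s)(r-\rho(\beta))$.

Fix $\eta>0$ with $\kappa+c\eta<0$. By Lemma~\ref{lem:ell}(b), there is $\delta\in(0,1)$ such that
\[
\log G_s(\alpha)\le\alpha\big(\tfrac12s(1+s)F+\eta\big)\qquad\text{for all }\alpha\le\delta.
\]
There are at most $(2k)^j$ vectors $a\in\mathcal A$ with $|a|=j$. Using the subadditivity of $t\mapsto t^s$, then \eqref{V} and Lemma~\ref{lem:mom}, we obtain
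\begin{align*}
\E_\theta\Big(\sum_{1\le|a|\le\delta k}\pi_a\Lambda_a\Big)^s
&\le\sum_{1\le j\le\delta k}(2k)^j(k/p)^{sj}G_s(j/k)^n\\
&\le\sum_{j\ge1}\Big[2k\,(k/p)^s\exp\Big(\frac nk\big(\tfrac12s(1+s)F+\eta\big)\Big)\Big]^j.
\end{align*}
The quantity in brackets equals $p^{\kappa+c\eta+o(1)}$, so the sum tends to $0$. Hence the terms with $1\le|a|\le\delta k$ contribute $o_P(1)$ to $V$. The terms with $|a|>\delta k$ also contribute $o_P(1)$, by Lemma~\ref{lem:large} and $cI<\beta$.

\subsection{Proof of Proposition~\ref{prp:zero}}

Fix $\delta\in(0,1/2]$ with $2c\delta<\beta$. By Lemma~\ref{lem:large}, $V_{>\delta k}\to0$ in probability. By Lemma~\ref{lem:trunc}, it suffices to show that the right-hand side of \eqref{small}, with $F=0$, is at most $1+o(1)$. Let $j_0=k/\log^2p$.

By \eqref{signs}, the event $\{J\le j_0\}$ contributes at most $(1-4nj_0/k^2)^{-1/2}=1+o(1)$.

For $j_0<j\le\delta k$, we have
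\[
\P(J=j)\le\binom kj(k/p)^j\le\Big(\frac{ek\log^2p}p\Big)^j=p^{-(\beta+o(1))j}.
\]
On $\{J=j\}$, we also have $\exp(2nQ^2/k^2)\le\exp(2n\delta j/k)=p^{(2c\delta+o(1))j}$. The $o(1)$ terms do not depend on $j$. So these values of $j$ contribute at most $\sum_{j\ge1}p^{(2c\delta-\beta+o(1))j}=o(1)$.

\subsection{Proof of Proposition~\ref{prp:chi}}

Under $H_0$, given the responses, $Z$ is either $\cN(0,\Id)$ or $0$. The bound on the level follows from Chebyshev's inequality.

Under $\P_\theta$, write $x_i=u_i\theta+(\Id-\theta\theta^\top)\xi_i$, where $u_i=\ip{x_i}\theta$ and the $\xi_i$ are standard normal vectors independent of all the pairs $(u_i,y_i)$. Since $F_w>0$, the denominator in \eqref{Z} is nonzero w.h.p. On that event,
\begin{equation}\label{rep}
Z=\xi+\big(T-\ip\theta\xi\big)\theta,\qquad T=\frac{\sum_iw(y_i)u_i}{\sqrt{\sum_iw(y_i)^2}},
\end{equation}
where $\xi\sim\cN(0,\Id)$. The law of $T$ does not depend on $\theta$, and $T^2/n\to F_w$ in probability by the law of large numbers. Hence
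\[
\|Z\|^2=T^2+\|\xi\|^2-\ip\theta\xi^2=(F_w+o_P(1))n+p+O_P(\sqrt p),
\]
which exceeds $p+\omega\sqrt p$ w.h.p.

\subsection{Proof of Proposition~\ref{prp:hc}}

Under $H_0$, when $Z\sim\cN(0,\Id)$, each ratio in \eqref{hc} has mean $0$ and variance at most $1$. When $Z=0$, the test does not reject. Chebyshev's inequality and the union bound give the level.

We turn to the power. Replacing $w$ with $-w$ if needed, assume that $\E[w(Y)U]>0$. Choose $r\in(\rho(\beta),1)$ and $\delta\in(0,1)$ with $2r/(1-\delta)<cF_w$, and let
\[
\tau=\sqrt{2rk\log(p)/(1-\delta)}.
\]
Since $T\ge\sqrt n(\sqrt{F_w}-o_P(1))$, we have $T-\ip\theta\xi\ge\tau$ w.h.p. Let $S$ be the support of $\theta\in\Theta_k$. On that event, \eqref{rep} gives
\begin{equation}\label{dom}
Z_j=\xi_j\quad\text{for }j\notin S,\qquad|Z_j|\ge\sgn(\theta_j)\xi_j+\tau|\theta_j|\quad\text{for }j\in S.
\end{equation}

{\bf Case 1: $\theta_j^2\ge5/(rk)$ for some $j$.} Then $\tau|\theta_j|\ge\sqrt{10\log p}$, so $|Z_j|>z:=\lfloor2\sqrt{\log p}\rfloor$ w.h.p. Since $pq(z)=p^{-1+o(1)}$, the ratio in \eqref{hc} at $z$ is then at least $p^{1/2+o(1)}$.

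{\bf Case 2: $\theta_j^2<5/(rk)$ for all $j$.} Let $B=\{j:\theta_j^2\ge(1-\delta)/k\}$. The coordinates outside $B$ contribute at most $1-\delta$ to $\|\theta\|^2=1$, so $\delta rk/5\le|B|\le k$. On $B$ we have $\tau|\theta_j|\ge\sqrt{2r\log p}$.
Take $t=\min\{4r,1\}>r$ and $z=\lfloor\sqrt{2t\log p}\rfloor$. By \eqref{dom}, w.h.p.\ $\#\{j:|Z_j|>z\}\ge N_0+N_1$, where
\[
N_0=\#\{j\notin S:|\xi_j|>z\},\qquad N_1=\#\big\{j\in B:\sgn(\theta_j)\xi_j>z-\sqrt{2r\log p}\big\}.
\]
Both counts are binomial. The normal tail estimate gives
\[
\sqrt{pq(z)}=p^{(1-t)/2+o(1)},\qquad\E N_1=p^{1-\beta-(\sqrt t-\sqrt r)^2+o(1)}.
\]
We claim that
\begin{equation}\label{expo}
1-\beta-(\sqrt t-\sqrt r)^2>(1-t)/2.
\end{equation}
If $r<1/4$, this reads $r>\beta-1/2$, which holds because $\rho(\beta)\ge\beta-1/2$. If $r\ge1/4$, it reads $\sqrt r>1-\sqrt{1-\beta}$. This follows from $r>\rho(\beta)$ when $\beta\ge3/4$, and from $\sqrt r\ge1/2$ when $\beta<3/4$.

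By \eqref{expo}, $\E N_1\to\infty$, so $N_1\ge\frac12\E N_1$ w.h.p. Since $k\le\sqrt p$, we have $kq(z)\le\sqrt{pq(z)}$, so that $N_0\ge pq(z)-O_P(\sqrt{pq(z)})$. By \eqref{expo} again, the ratio in \eqref{hc} at $z$ exceeds a positive power of $p$ w.h.p.

\subsection{Proof of Proposition~\ref{prp:scan}}

Under $H_0$, admissibility gives $\E\exp\sum_ig(\ip{x_i}{\theta'},y_i)\le1$ for each unit vector $\theta'$. By Markov's inequality and the union bound, the level is at most $\sum_{m\le p}p^{-2}=1/p$.

Under $\P_\theta$, let $\theta'\in\mathcal M_k$ be closest to $\theta$, so that $t=\ip\theta{\theta'}\ge1-1/(2\log^2p)$. The pairs $(\ip{x_i}{\theta'},y_i)$ are independent copies of $(tU+\sqrt{1-t^2}\,U',Y)$. By dominated convergence, $\E g(tU+\sqrt{1-t^2}\,U',Y)\to I_g$ as $t\to1$. Since $g$ is bounded, Chebyshev's inequality gives
\[
\sum_ig(\ip{x_i}{\theta'},y_i)=(cI_g+o_P(1))\,k\log p,
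\]
uniformly in $\theta$. On the other hand, $\log|\mathcal M_k|+2\log p\le(\beta+o(1))k\log p$. So \eqref{scan} holds w.h.p.\ when $cI_g>\beta$.

\subsection{Proof of Corollary~\ref{cor:main}}

Suppose that $c<c^*$. Then $cI<\beta$. If $F=0$, Proposition~\ref{prp:zero} applies. If $F>0$, then $cF<2\rho(\beta)$, which forces $\beta>1/2$, and Proposition~\ref{prp:sparse} applies.

Suppose that $c>c^*$. By Propositions~\ref{prp:chi}--\ref{prp:scan}, the combined test has level $O(\log\log p/\log p)$. Each fixed member of $\mathcal W$ or $\mathcal G$ is used for all large $p$, so it suffices to find one whose test has power tending to $1$.
If $cI>\beta$, Lemma~\ref{lem:approx} provides $g\in\mathcal G$ with $cI_g>\beta$, and Proposition~\ref{prp:scan} applies.
Otherwise $cF>2\rho(\beta)$, and the lemma provides $w\in\mathcal W$ with $cF_w>2\rho(\beta)$. We then use Proposition~\ref{prp:hc} if $\beta>1/2$. If $\beta\le1/2$, we use Proposition~\ref{prp:chi}, noting that $n/\sqrt{p\log p}\to\infty$.

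\subsection{Proof of Corollary~\ref{cor:lin}}

The link $K(u,\cdot)=\cN(Ru,1-R^2)$ has $\nu=\cN(0,1)$, $F=R^2$ and $I=-\frac12\log(1-R^2)$. The condition $R<R_*$ is then the hypothesis of Proposition~\ref{prp:sparse}, which gives the lower bound.

For the upper bound, let $C(\theta')$ be the cosine of the angle between the vectors $(\ip{x_i}{\theta'})_{i\le n}$ and $(y_i)_{i\le n}$. Under an alternative, put $\theta=b/\|b\|$ and $R_b=\|b\|/\sqrt{\|b\|^2+\sigma^2}\ge R$. Chebyshev's inequality, applied to the three empirical second moments, gives
\[
C(\theta')=R_b\ip\theta{\theta'}+o_P(1),
\]
uniformly in $b$, $\sigma$ and the unit vector $\theta'$.

If $cR^2>2\rho(\beta)$, we use the higher criticism with $w(y)=y$. Here $T=C(\theta)(\sum_iu_i^2)^{1/2}\ge\sqrt n(R-o_P(1))$ uniformly, and this is the only property of $T$ used in the proof of Proposition~\ref{prp:hc}.

If $R^2>1-e^{-2\beta/c}$, choose $R_0\in(0,R)$ with $R_0^2>1-e^{-2\beta/c}$, and reject when $\max_{\theta'\in\mathcal M_k}C(\theta')\ge R_0$. The power tends to $1$, as we see by taking $\theta'$ closest to $\theta$. Under the null, $C(\theta')$ is distributed as one coordinate of a uniform point on the unit sphere of $\R^n$. The standard bound on spherical caps gives $\P(C(\theta')\ge R_0)\le(1-R_0^2)^{(n-1)/2}$. The level is therefore at most $p^{k(\beta+(c/2)\log(1-R_0^2)+o(1))}\to0$.

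\section{The recovery setting}\label{sec:rec}

Suppose now that the alternative is known to hold, and that the goal is to estimate the support $S$ of $\theta$ by a set $\hat S$ of size $k$. An all-or-nothing transition in this problem was proved for the linear link by \cite{rxz}, under the restrictions recalled in Section~\ref{sec:intro}, following \cite{gz}. \cite{lbm} obtained one for generalized linear models with small $\beta$. Sufficient conditions of the kind in part (b) below are given by \cite{sc}. Lemma~\ref{lem:large} yields the transition for every $\beta$ and every link with finite information.

\begin{prp}\label{prp:rec}
Assume \eqref{k}, \eqref{n} and $I<\infty$. Let $\theta$ be uniform on $\Theta^\circ$, or uniform on the vectors of $\Theta^\circ$ with nonnegative coordinates.
\begin{enumerate}
\item[(a)] If $cI<\beta$, then $\E|\hat S\cap S|=o(k)$ for every estimator $\hat S$.
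\item[(b)] If $cI>\beta$, there is an estimator with $\E|\hat S\cap S|=(1-o(1))k$.
\end{enumerate}
\end{prp}

Comparing with Corollary~\ref{cor:main}, the thresholds for detection and recovery differ exactly when $2\rho(\beta)/F<\beta/I$.

\subsection{Proof of Proposition~\ref{prp:rec}}

Define $L$ and $\pi_a$ with respect to the prior under consideration. Then \eqref{V} and Lemma~\ref{lem:large} hold for both priors, with the same proofs. Let $S'$ be the support of a draw from the posterior. Let $L_{>j}$ and $L_{\le j}$ be the parts of $L$ that come from vectors $\theta'$ whose support meets $S$ in more than $j$ points and in at most $j$ points, respectively. Then $L_{>j}/L$ is the conditional probability that $|S\cap S'|>j$, given $\theta$ and the data. Also $\E_\theta[L_{>j}\mid\mathcal F]=V_{>j}$, and similarly for $L_{\le j}$.

(a) Fix $\delta\in(0,1)$. By Lemma~\ref{lem:large} and Markov's inequality given $\mathcal F$, there is $\epsilon>0$ such that $L_{>\delta k}\le p^{-\epsilon k/2}$ w.h.p. The data have density $L$ with respect to $\P_0$, so $\P(L\le z)=\E_0[L\1\{L\le z\}]\le z$. Hence $L\ge p^{-\epsilon k/4}$ w.h.p., and $L_{>\delta k}/L\to0$ in probability. Since $\delta$ is arbitrary, $\E|S\cap S'|=o(k)$.
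Let $\hat\pi_j$ be the posterior probability that $j\in S$. Then $\E|S\cap S'|=\E\sum_j\hat\pi_j^2$, and by the Cauchy--Schwarz inequality,
\[
\E|\hat S\cap S|=\E\sum_{j\in\hat S}\hat\pi_j\le\Big(k\,\E\sum_j\hat\pi_j^2\Big)^{1/2}=o(k).
\]

(b) Fix $\delta\in(0,1)$ and $0<\eta<\delta(cI-\beta)/5$. Each prior is uniform on $p^{(\beta+o(1))k}$ vectors. By \eqref{unif} and Markov's inequality given $\mathcal F$, w.h.p.
\[
L\ge p^{k(cI-\beta-2\eta)}\qquad\text{and}\qquad L_{\le(1-\delta)k}\le p^{k((1-\delta)(cI-\beta)+3\eta)}.
\]
So $L_{\le(1-\delta)k}/L\to0$ in probability, and we may take $\hat S=S'$.

\section{Discussion}\label{sec:disc}

To first order, the link affects the detection problem only through $F$ and $I$, and not knowing the link costs nothing. Our results do not cover $c=c^*$, links that change with $p$, or designs that are correlated or not normal.

The scan test takes exponential time, so it is natural to ask what can be done efficiently when $\beta/I<c<2\rho(\beta)/F$. For linear regression with vanishing noise, where $F\to1$, \cite{behswz} show that low-degree polynomials fail when $c<2\rho(\beta)$. This suggests that $2\rho(\beta)/F$ is the computational threshold for every link with $F>0$ and $\beta>1/2$. We have not proved this.

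\begin{thebibliography}{99}

\bibitem[Arias-Castro et~al.(2011)]{acp}
E.~Arias-Castro, E.~J. Cand\`es and Y.~Plan.
Global testing under sparse alternatives: ANOVA, multiple comparisons and the higher criticism.
{\em Ann. Statist.} 39, 2533--2556, 2011.

\bibitem[Arias-Castro and Wang(2015)]{aw}
E.~Arias-Castro and M.~Wang.
The sparse Poisson means model.
arXiv:1505.01247, 2015.

\bibitem[Bakry et~al.(2014)]{bgl}
D.~Bakry, I.~Gentil and M.~Ledoux.
{\em Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem[Bandeira et~al.(2022)]{behswz}
A.~S. Bandeira, A.~El Alaoui, S.~B. Hopkins, T.~Schramm, A.~S. Wein and I.~Zadik.
The Franz--Parisi criterion and computational trade-offs in high dimensional statistics.
{\em NeurIPS}, 2022.

\bibitem[Butucea and Ingster(2013)]{bi}
C.~Butucea and Yu.~I. Ingster.
Detection of a sparse submatrix of a high-dimensional noisy matrix.
{\em Bernoulli} 19, 2652--2688, 2013.

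\bibitem[Carpentier and Verzelen(2021)]{cv}
A.~Carpentier and N.~Verzelen.
Optimal sparsity testing in linear regression model.
{\em Bernoulli} 27, 2021.

\bibitem[Coja-Oghlan et~al.(2022)]{cghwz}
A.~Coja-Oghlan, O.~Gebhard, M.~Hahn-Klimroth, A.~S. Wein and I.~Zadik.
Statistical and computational phase transitions in group testing.
{\em COLT}, 2022.

\bibitem[Damian et~al.(2024)]{dplb}
A.~Damian, L.~Pillaud-Vivien, J.~D. Lee and J.~Bruna.
Computational-statistical gaps in Gaussian single-index models.
{\em COLT}, 2024.

\bibitem[Donoho and Jin(2004)]{dj}
D.~Donoho and J.~Jin.
Higher criticism for detecting sparse heterogeneous mixtures.
{\em Ann. Statist.} 32, 962--994, 2004.

\bibitem[Gamarnik and Zadik(2017)]{gz}
D.~Gamarnik and I.~Zadik.
High dimensional regression with binary coefficients. Estimating squared error and a phase transition.
{\em COLT}, 2017.

\bibitem[Gray(2011)]{gray}
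R.~M. Gray.
{\em Entropy and Information Theory}, 2nd edition. Springer, 2011.

\bibitem[Ingster(1997)]{ingster}
Yu.~I. Ingster.
Some problems of hypothesis testing leading to infinitely divisible distributions.
{\em Math. Methods Statist.} 6, 47--69, 1997.

\bibitem[Ingster et~al.(2010)]{itv}
Yu.~I. Ingster, A.~B. Tsybakov and N.~Verzelen.
Detection boundary in sparse regression.
{\em Electron. J. Stat.} 4, 1476--1526, 2010.

\bibitem[Lin et~al.(2021)]{lzl}
Q.~Lin, Z.~Zhao and J.~S. Liu.
Global testing under the sparse alternatives for single index models.
In {\em Festschrift in Honor of R.~Dennis Cook}. Springer, 2021.

\bibitem[Luneau et~al.(2020)]{lbm}
C.~Luneau, J.~Barbier and N.~Macris.
Information theoretic limits of learning a sparse rule.
{\em NeurIPS}, 2020.

\bibitem[Ma et~al.(2021)]{mcl}
R.~Ma, T.~T. Cai and H.~Li.
Global and simultaneous hypothesis testing for high-dimensional logistic regression models.
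{\em J. Amer. Statist. Assoc.} 116, 2021.

\bibitem[Mossel et~al.(2023)]{mnssz}
E.~Mossel, J.~Niles-Weed, Y.~Sohn, N.~Sun and I.~Zadik.
Sharp thresholds in inference of planted subgraphs.
{\em COLT}, 2023.

\bibitem[Mukherjee et~al.(2015)]{mpl}
R.~Mukherjee, N.~S. Pillai and X.~Lin.
Hypothesis testing for high-dimensional sparse binary regression.
{\em Ann. Statist.} 43, 352--381, 2015.

\bibitem[Reeves et~al.(2019)]{rxz}
G.~Reeves, J.~Xu and I.~Zadik.
The all-or-nothing phenomenon in sparse linear regression.
{\em COLT}, 2019.

\bibitem[Scarlett and Cevher(2017)]{sc}
J.~Scarlett and V.~Cevher.
Limits on support recovery with probabilistic models: an information-theoretic framework.
{\em IEEE Trans. Inform. Theory} 63, 593--620, 2017.

\bibitem[Verzelen(2012)]{verzelen}
N.~Verzelen.
Minimax risks for sparse regressions: ultra-high dimensional phenomenons.
{\em Electron. J. Stat.} 6, 38--90, 2012.

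\end{thebibliography}

\end{document}
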